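# Minkowski content of SLE cut points and CLE pivotal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\kappa\in(4,8)$ we prove that the cut points of SLE$_\kappa$ have a Minkowski content, and that it is the natural measure of Cai and Li. Convergence holds almost surely and in $L^1$, at a polynomial rate. We also prove that the cut point Green's function exists, and we construct the Minkowski content of SLE$_\kappa$ double points and CLE$_\kappa$ pivotal points. The main tool is a criterion for the existence of Minkowski content that needs no two-point estimate.

## 1. Introduction

Let $\alpha\in(0,2)$ and $d=2-\alpha$. For $X\subset\mathbb C$ put
$$J_\varepsilon(z)=\varepsilon^{-\alpha}\mathbf 1\{\operatorname{dist}(z,X)<\varepsilon\},\qquad \mu_\varepsilon(dz)=J_\varepsilon(z)\,dz .$$
We say that $X$ has *$d$-dimensional Minkowski measure* $\mu$ in an open set $O$ if $\mu_\varepsilon$ converges vaguely on $O$ to the Radon measure $\mu$ as $\varepsilon\to0$.

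This property is local. It is also conformally covariant: if $\varphi$ is conformal on $O$, then $\varphi(X\cap O)$ has Minkowski measure $\varphi_*(|\varphi'|^d\mu)$. Indeed, on a small disc $\varphi$ multiplies all distances by nearly the same factor.

### Previous results

Cai and Li [CL] used Liouville quantum gravity to construct natural measures on four fractals: SLE boundary touching points, the CLE carpet or gasket, SLE cut points, and CLE pivotal points. They characterized each measure by axioms, up to a constant. Related constructions are in [MSc] and [KMS]. Their first open question is whether these fractals have Minkowski contents. To my knowledge, the best results so far are as follows.

- **Boundary touching points.** The content exists, by Zhan [Z3].
- **Carpet and gasket.** Miller and Yuan [MY] recently proved that the natural measure is a Minkowski content for all $\kappa\in(8/3,8)$.
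- **Cut points.** The content was known to exist only for $\kappa=6$, through Brownian motion [HLLS]. For general $\kappa$, Miller and Wu [MW] found the dimension and the one-point estimate $\varepsilon^{3\kappa/8-1+o(1)}$. Zhan [Z1] proved sharp asymptotics for a smaller set, the cut points of the curve with two boundary arcs attached. He conjectured that the Green's function of the full cut set exists.
- **Double and pivotal points.** Again the content was known only for $\kappa=6$ [HLS]. Zhan [Z2] proved the sharp one-point estimate for the intersection of the two curves of a 2-SLE, and left its Minkowski content open.

We settle the two remaining cases for all $\kappa\in(4,8)$.

### New results

Throughout, $\kappa\in(4,8)$. A *2-SLE$_\kappa$* is a pair of curves $(\eta_1,\eta_2)$ joining two pairs of boundary points, such that given either curve, the other is a chordal SLE$_\kappa$ in the appropriate complementary component.

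**Theorem 1.** *Let $D$ be a bounded Jordan domain, and let $(X,\alpha)$ be one of the following.*

*(i) $X=\{\gamma(t)\in D:\gamma[0,t)\cap\gamma(t,1]=\emptyset\}$ is the cut set of a chordal SLE$_\kappa$ curve $\gamma:[0,1]\to\overline D$, and $\alpha=\frac{3\kappa}8-1$.*

*(ii) $X=\eta_1\cap\eta_2\cap D$ for a 2-SLE$_\kappa$ in $D$, and $\alpha=\frac{(12-\kappa)(4+\kappa)}{8\kappa}$.*

*Then there is $\theta=\theta(\kappa)>0$ such that the following hold.*

*(a) There is a positive, locally bounded function $G$ such that, locally uniformly in $z\in D$,*
$$\mathbb P(\operatorname{dist}(z,X)<\varepsilon)=G(z)\varepsilon^\alpha+O(\varepsilon^{\alpha+\theta}).$$

*(b) Almost surely $X$ has a $d$-dimensional Minkowski measure $\mu$ in $D$, and $\mathbb E\mu(dz)=G(z)\,dz$. For each $f\in C_c(D)$,*
$$\mathbb E|\mu_\varepsilon(f)-\mu(f)|=O(\varepsilon^\theta),\qquad |\mu_\varepsilon(f)-\mu(f)|=O(\varepsilon^{\theta/3})\ \text{ a.s.}$$

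*(c) Let $K\subset D$ be compact and $0<d'<d$. Almost surely, $\int_K|z-w|^{-d'}\mu(dw)<\infty$ for $\mu$-a.e. $z\in K$.*

In case (ii), part (a) is Zhan's theorem. In case (i), it proves his conjecture. By covariance, $\mu$ exists almost surely in every simply connected domain $D\ne\mathbb C$.

**Corollary 2.** *In case (i), $\mu\neq0$ almost surely, and $\mu$ is a deterministic multiple of the natural measure on cut points of [CL].*

Double points are dense in the curve, so their content has to be measured one pair of strands at a time.

**Theorem 3.** *Let $\Gamma$ be a chordal SLE$_\kappa$ or a nested CLE$_\kappa$ in a simply connected domain $D\neq\mathbb C$. Let $\mathcal P$ be the set of points of $D$ visited exactly twice by $\Gamma$, and let $d=2-\frac{(12-\kappa)(4+\kappa)}{8\kappa}$. Almost surely, the following holds for every $w\in\mathcal P$. If $\omega,\omega'$ are arcs of $\Gamma$ given by disjoint parameter intervals around the two visits, then $\omega\cap\omega'$ has a $d$-dimensional Minkowski measure in a neighbourhood of $w$.*

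*These measures glue to a $\sigma$-finite measure on $\mathcal P$, which is local, conformally covariant with exponent $d$, and almost surely nonzero.*

The measure in Theorem 3 has the covariance and locality required of a pivotal measure in [CL]. I do not verify their third axiom for pivotal points, an integrability condition along a "pseudo-interface". So the identification with their measure is claimed only for cut points. Part (c) of Theorem 1 shows that $\mu$ is an increasing limit of measures of finite $d'$-energy, which is a weak form of the energy bound conjectured in [CL].

### Method

The usual approach, due to Lawler and Rezaei [LR], needs a two-point Green's function. This is the obstacle named in [Z1, Z2]. We avoid it by testing $\mu_\varepsilon(f)-\mu_{\varepsilon/2}(f)$ against a bounded function of itself. The device is in the spirit of Stein's method for concentration [Ch].

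## 2. Results used

Boundary points of simply connected domains are understood as prime ends. All $\sigma$-fields are complete. A random set is called measurable if its distance from each point is measurable. When $z$ is fixed, we write $B_r=B(z,r)$.

**(R1) Chordal SLE.** We use its standard path properties, its Markov property and its reversibility [MS]. It has double points and no triple points [MW, Theorem 1.1 and Remark 5.3]. For SLE$_\kappa$ from $0$ to $\infty$ in $\mathbb H$, and $s=1-\kappa/8$,
$$\mathbb P(\operatorname{dist}(w,\gamma)\le r|w|)\le Cr^{s}\qquad(w\in\mathbb H,\ r>0).\tag{1}$$
This follows from the one-point case of [RZ, Theorem 1.1], because $8/\kappa-1\ge s$.

**(R2) Cut points with arcs attached** [Z1, Theorem 1.1]. Let $\gamma$ be SLE$_\kappa$ from $x$ to $y$ in a simply connected domain $\Omega$. Let two further boundary points $\xi_1,\xi_2$ divide the boundary into open arcs $I\ni x$ and $I'\ni y$. The cut points of $\gamma\cup I\cup I'$ form the set
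$$S=\{\gamma(t)\in\Omega:(I\cup\gamma[0,t))\cap(I'\cup\gamma(t,1])=\emptyset\}.$$
Let $\alpha=3\kappa/8-1$, $z\in\Omega$ and $R=\operatorname{dist}(z,\partial\Omega)$. There is a number $g$, depending on the marked domain and on $z$, such that for $\varepsilon\le R$,
$$|\mathbb P(\operatorname{dist}(z,S)<\varepsilon)-g\varepsilon^\alpha|\le C(\varepsilon/R)^{\alpha+\beta},\qquad 0<g\le CR^{-\alpha}.\tag{2}$$
Here $C,\beta>0$ depend only on $\kappa$. Zhan's explicit formula also gives $g\ge c(h)R^{-\alpha}$, with $c(h)>0$, if each of the four arcs between $x,\xi_1,y,\xi_2$ has harmonic measure at least $h$ from $z$.

The theorem is stated for Jordan domains. Since its constants are uniform, it extends to general $\Omega$, with disjointness understood in the prime end compactification. To see this, apply it in $\varphi((1-1/n)\mathbb D)$, where $\varphi:\mathbb D\to\Omega$ is conformal with $\varphi(0)=z$, and let $n\to\infty$.

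**(R3) 2-SLE** [Z2, Theorems 1.1 and 1.2, §§2.1–2.2]. Let $\eta_j$ join $x_j$ to $y_j$ in a simply connected domain $\Omega$, and let $\alpha$ be as in Theorem 1(ii). Then (2) holds for $S=\eta_1\cap\eta_2$, and
$$\mathbb P(\text{both curves meet }\overline B_r)\le C(r/R)^\alpha.\tag{3}$$
Let $I_j$ be the open boundary arc between $x_j$ and $y_j$ that contains no marked point. Then $\eta_{3-j}$ avoids $\overline{I_j}$.

The following Markov property holds. Run one curve from either end up to a stopping time. Suppose it has neither reached its target nor separated the target from the endpoints of the other curve. Then the remaining curves form a 2-SLE in the remaining domain.

**(R4) Partial explorations** ([AMY]; see also [MY, §2.2]). Consider either a nested CLE$_\kappa$ in $D$, or a chordal SLE$_\kappa$ together with independent nested CLEs in its complementary components. For discs $U\Subset V\Subset D$, reveal all maximal curve segments that meet $D\setminus V$ and avoid $U$. What remains in the unexplored simply connected domain $V^*\supset U$ consists of finitely many strands $\eta_1,\dots,\eta_N$, together with loops.

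Given the revealed part and the pairing of the endpoints, the strands form a multichordal SLE$_\kappa$. That is, given all the others, each strand is a chordal SLE$_\kappa$ in its complementary component. Given the strands, the loops are independent nested CLEs in the complementary components.

## 3. A criterion for Minkowski content

In the applications, $\mathcal F_r$ describes the curves explored from their ends up to $\overline B_r$, and $M_r$ is the unexplored middle part.

**Proposition 4.** *Let $X$ be a random subset of a domain $D$, and let $\alpha\in(0,2)$ and $a>0$. Suppose that for each compact $K\subset D$ there are $C<\infty$ and $r_0\in(0,1]$ with the following property. For $z\in K$ and $r\le r_0$ there are a $\sigma$-field $\mathcal F_r$, an event $A_r\in\mathcal F_r$, a random set $M_r$, and an $\mathcal F_r$-measurable number $g_r$ and set $\widehat X_r$, such that for $\varepsilon\le r\le r'\le\rho\le r_0$:*

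- **(H1)** *$\{\operatorname{dist}(z,X)<r\}\subset A_r$ and $\mathbb P(A_r)\le Cr^\alpha$.*
- **(H2)** *On $A_r$, $\ |\mathbb P(\operatorname{dist}(z,X)<\varepsilon\mid\mathcal F_r)-g_r\varepsilon^\alpha|\le C\big((\varepsilon/r)^{\alpha+a}+r^a\big)$.*
- **(H3)** *On $A_r$, $\ \mathbb P(M_r\not\subset\overline B_\rho\mid\mathcal F_r)\le C(r/\rho)^a$.*
- **(H4)** *On $A_r\cap A_{r'}$, if $M_r\subset\overline B_{r'}$ and $M_{r'}\subset\overline B_\rho$, then $X$ and $\widehat X_r$ agree outside $\overline B_\rho$.*

*Then (a), (b) and (c) of Theorem 1 hold with some $\theta=\theta(\alpha,a)>0$, except that $G$ may vanish.*

**Proof.** Fix $v\in(\alpha/2,1)$. Choose $u'>0$ small, and then $u\in(0,u')$ small, so that
$$b=\min\{au,\ \ a(1-u)-\alpha u,\ \ a(u'-u)-\alpha u,\ \ a(1-u'-v)-\alpha u'\}>0 .$$
Put $\theta=\min\{b,v-\alpha/2\}$.

*Step 1: the main estimate.* Let $z_0\in K$ and $R\le r_0/2$. Let $f$ be a Borel function with $|f|\le1$ that vanishes outside $K\cap B(z_0,R)$. For $\varepsilon\le R$ and $\varepsilon'\in[\varepsilon/2,\varepsilon]$, set
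$$t=\varepsilon/R,\qquad Y(z)=J_\varepsilon(z)-J_{\varepsilon'}(z),\qquad Z=\int f(z)Y(z)\,dz .$$
We claim that
$$\mathbb E|Z|\le CR^2t^\theta.\tag{4}$$

Fix $z\in K$, and take $r=Rt^{1-u}$, $r'=Rt^{1-u'}$ and $\rho=Rt^v$. We have $|Y(z)|\le4J_\varepsilon(z)$, so $\mathbb E|Y(z)|\le C$ by (H1).

Apply (H2) to both $\varepsilon$ and $\varepsilon'$. The terms $g_r$ cancel, and (H1) gives
$$\mathbb E\big|\mathbb E[Y(z)\mid\mathcal F_r]\big|\le C(r/\varepsilon)^\alpha\big((\varepsilon/r)^{\alpha+a}+r^a\big)\le Ct^b.\tag{5}$$
Let $N$ be the event that $X$ and $\widehat X_r$ differ outside $\overline B_\rho$. By (H1), (H3) and (H4),
$$\mathbb E[|Y(z)|;N]\le C\varepsilon^{-\alpha}\big(r^\alpha(r/r')^a+(r')^\alpha(r'/\rho)^a\big)\le Ct^b.\tag{6}$$

Define $\widehat Z_z$ in the same way as $Z$, with $\widehat X_r$ in place of $X$. It is $\mathcal F_r$-measurable. Off $N$, the two integrands agree outside $\overline B_{2\rho}$. Hence
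$$|Z-\widehat Z_z|\le C\rho^2\varepsilon^{-\alpha}=CR^dt^{2v-\alpha}\qquad\text{off }N.\tag{7}$$

Let $\lambda=R^dt^{v-\alpha/2}$ and $\phi(x)=\max\{-1,\min\{1,x/\lambda\}\}$. Write
$$\mathbb E[Y(z)\phi(Z)]=\mathbb E\big[\mathbb E[Y(z)\mid\mathcal F_r]\,\phi(\widehat Z_z)\big]+\mathbb E\big[Y(z)\big(\phi(Z)-\phi(\widehat Z_z)\big)\big].$$
The first term is $O(t^b)$ by (5). The second is $O(t^b+t^{v-\alpha/2})$ by (6) and (7), since $\phi$ is bounded by $1$ and is $\lambda^{-1}$-Lipschitz. Multiplying by $f(z)$ and integrating gives $\mathbb E[Z\phi(Z)]\le CR^2t^\theta$.

Finally, $|Z|\le Z\phi(Z)+\lambda\mathbf 1\{Z\ne0\}$, and
$$\mathbb P(Z\neq0)\le\mathbb P(\operatorname{dist}(z_0,X)<2R)\le CR^\alpha .$$
This proves (4).

*Step 2: parts (a) and (b).* Fix $R=r_0/2$. Summing (5) over dyadic scales shows that $\mathbb EJ_\varepsilon(z)$ converges to some $G(z)\le C$ with error $O(\varepsilon^\theta)$. This is (a).

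Every $f\in C_c(D)$ is a finite linear combination of functions as in Step 1. Summing (4) therefore shows that $\mu_\varepsilon(f)$ converges in $L^1$ with error $O(\varepsilon^\theta)$.

Along $\varepsilon_n=n^{-3/\theta}$, the error is almost surely $O(1/n)$, by Markov's inequality and Borel–Cantelli. For $f\ge0$, the quantity $\varepsilon^\alpha\mu_\varepsilon(f)$ is monotone in $\varepsilon$, and $\varepsilon_n/\varepsilon_{n+1}=1+O(1/n)$. So the error is almost surely $O(\varepsilon^{\theta/3})$ as $\varepsilon\to0$ through all values. General $f$ follow by linearity.

Applying this to a countable dense family of test functions gives almost sure vague convergence to a Radon measure $\mu$. The $L^1$ convergence gives $\mathbb E\mu(dz)=G(z)\,dz$.

*Step 3: part (c).* Choose $p\in(1,2]$ with $\alpha(p-1)<\theta$. Deterministically, $|Z|\le CR^dt^{-\alpha}$. With (4), this gives
$$\mathbb E|Z|^p\le CR^{2+d(p-1)}t^{\theta-\alpha(p-1)}.$$
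By (H1), the same bound with $t=1$ holds for $\mu_R(f)$. Sum over dyadic $t$ in $L^p$ and use Fatou's lemma. We get $\mathbb E[\mu(B(z_0,R))^p]\le CR^{2+d(p-1)}$ for small $R$, locally uniformly in $z_0$.

Covering $K$ by $O(R^{-2})$ discs of radius $R$, we obtain
$$\mathbb E\int_K\big(R^{-d'}\mu(B(z,R))\big)^{p-1}\mu(dz)\le CR^{(d-d')(p-1)} .$$
This is summable over small dyadic $R$. Since $p-1\le1$, it follows that $\sum_RR^{-d'}\mu(B(z,R))<\infty$ for $\mu$-a.e. $z\in K$. This implies (c). ∎

## 4. Escape estimates

We need (H3) uniformly over arbitrarily rough domains.

**Lemma 5.** *There are $C,a>0$, depending only on $\kappa$, with the following property. Let $\gamma$ be chordal SLE$_\kappa$ in a simply connected domain $\Omega$, and let $I$ be one of the two open boundary arcs between its endpoints. Let $W\subset\Omega$ be open, with $\Omega\cap\partial W\subset\overline B(z,r)$. Suppose $W$ accumulates at no prime end of $I$. Then, for $\rho\geq r$,*
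$$\mathbb P(\gamma\text{ meets }W\setminus B(z,\rho))\le C(r/\rho)^a .$$

**Proof.** We use the potential estimate familiar from the proof of Trudinger's inequality. We may assume that $L=\log(\rho/r)$ is large. Define
$$\psi(w)=\min\{L,\log^+(|w-z|/r)\}\,\mathbf 1_W(w).$$
This function is locally Lipschitz on $\Omega$, and its Dirichlet energy is at most $2\pi L$.

Map $\Omega$ conformally to the strip $\mathbb S=\{0<\operatorname{Im}w<\pi\}$, with $I$ going to the top line, and regard $\psi$ as a function on $\mathbb S$. It vanishes near each point of the top line. The measure $e(dw)=\mathbf 1_{\mathbb S}|\nabla\psi|^2dw$ has mass at most $2\pi L$. By (1), the curve hits a disc of radius $\ell\le1$ centred in $\mathbb S$ with probability at most $C\ell^s$.

Suppose $\psi(\zeta)=L$. Integrate along the segments from $\zeta$ to the top line with directions in $[\pi/4,3\pi/4]$. They have length less than $5$, so
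$$\frac{\pi L}2\le\int_{\mathbb S\cap B(\zeta,5)}\frac{|\nabla\psi(w)|}{|w-\zeta|}\,dw .$$
Put $\ell_0=5\exp(-L/100)$. By Cauchy–Schwarz, the region $|w-\zeta|>\ell_0$ contributes at most
$$\sqrt{2\pi L}\,\sqrt{2\pi L/100}=\pi L/5 .$$
If $e(B(\zeta,\ell))\le\ell^{s/2}$ held for all $\ell\le\ell_0$, then Cauchy–Schwarz on dyadic annuli would bound the remaining contribution by a constant. This is impossible for large $L$.

So every point of $\{\psi=L\}$ is the centre of a disc of some radius $\ell\le\ell_0$ whose $e$-mass exceeds $\ell^{s/2}$. By Vitali's covering lemma, there are disjoint such discs, of radii $\ell_i$, whose fivefold enlargements cover $\{\psi=L\}$. The probability that the curve hits this set is therefore at most
$$C\sum_i\ell_i^s\le C\ell_0^{s/2}\,e(\mathbb S)\le CL\exp(-sL/200).\qquad∎$$

**Lemma 6.** *Let $B_r\subset\Omega$. Consider a chordal SLE$_\kappa$ or a 2-SLE$_\kappa$ in $\Omega$ whose marked prime ends are the endpoints of distinct radii of $B_r$. The probability that some curve leaves $\overline B_\rho$ is at most $C(r/\rho)^a$, where $C,a>0$ depend only on $\kappa$.*

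**Proof.** An SLE is in the interior of its domain at a dense set of times, so it suffices to control interior points.

For one curve, the two radii form a crosscut joining its endpoints. Apply Lemma 5 with $W$ equal to each side of the crosscut.

For two curves, the radii to $x_j$ and $y_j$ split $\Omega$ into a part $T_j$ adjacent to $I_j$ and another part $T_j'$. Note that $T_1\subset T_2'$ and $T_2\subset T_1'$. Let $\Omega_j$ be the domain of $\eta_j$ given the other curve. Put $r'=\sqrt{r\rho}$. We may assume $2r'<\rho$.

First condition on $\eta_1$. Apply Lemma 5 in $\Omega_2$ with $W=\Omega_2\cap T_2'$ and $I=I_2$. Except with probability $C(r/r')^a$,
$$\eta_2\cap T_2'\subset\overline B_{r'}.\tag{8}$$

Next condition on an $\eta_2$ that satisfies (8). Let $W=(\Omega_1\cap T_1)\setminus\overline B_{2r'}$, and let $I$ be the boundary arc of $\Omega_1$ opposite to $I_1$. In the prime end compactification of $\Omega$, the arc $I$ lies on $\eta_2\cup(\partial\Omega\setminus\overline{I_1})$. The closure of $W$ lies in $(T_1\setminus B_{2r'})\cup\overline{I_1}$. These two sets are disjoint, by (8) and (R3). Also $\Omega_1\cap\partial W\subset\overline B_{2r'}$. Lemma 5 thus gives $\eta_1\cap T_1\subset\overline B_\rho$, except with probability $C(r'/\rho)^a$.

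Exchange the indices and add the four bounds. This proves the lemma, with $a/2$ in place of $a$. ∎

## 5. Proof of Theorem 1 for two curves

Fix $z\in K$ and $r\le r_0<\operatorname{dist}(K,\partial D)$. Explore from the four endpoints in turn, each time until the curve first hits $\overline B_r$. Call a step *successful* if:

- the curve hits $\overline B_r$ before reaching its target;
- it has not separated its target from the endpoints of the other curve;
- the remaining domain contains $B_r$.

Stop at the first failure. Let $\mathcal F_r$ be generated by the exploration, and let $A_r$ be the event that all four steps succeed.

The revealed pieces avoid the open disc $B_r$, which therefore lies in a single complementary component. After a failure, at most one of the two curves can enter $B_r$. Hence
$$\{\operatorname{dist}(z,X)<r\}\subset A_r\subset\{\text{both curves meet }\overline B_r\},$$
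and (H1) follows from (3).

On $A_r$, by (R3), the two middle parts form a 2-SLE in a domain $D_r\supset B_r$. The four tips are distinct, because a curve avoids the endpoints of the other curve and hits its own target only at the end. Each tip is an interior point of the preceding domain, visited for the first time. It thus corresponds to a single prime end, at which the radius of $B_r$ lands.

Let $M_r$ be the union of the two middle parts. Then (H3) is Lemma 6. Inside $B_r$, the set $X$ is the intersection of the middle parts, so (2) with $R=r$ gives (H2).

Let $\widehat X_r$ be the intersection, in $D$, of the revealed part of $\eta_1$ with the revealed part of $\eta_2$. It agrees with $X$ outside $M_r$, which gives (H4).

Proposition 4 now applies, and $G>0$ by (2). ∎

## 6. Proof of Theorem 1 for cut points

Here (R2) concerns only a subset of $X$, and we have no analogue of (3) to quote. We deal with both difficulties by choosing the attached arcs afresh at each scale.

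### The exploration

Let $\gamma$ run from $x$ to $y$. Fix $z\in K$ and a small $r$. Constants may depend on $K$.

Let $\sigma_r$ and $\tau_r$ be the first and last times at which $\gamma$ is in $\overline B_r$. Let $\mathcal F_r$ be generated by the event that these times exist and by the two pieces $\gamma|_{[0,\sigma_r]}$ and $\gamma|_{[\tau_r,1]}$, taken modulo parametrization. Let $A_r$ be the event that the times exist and the two pieces are disjoint. Then $A_r$ increases with $r$ and contains $\{\operatorname{dist}(z,X)<r\}$.

On $A_r$, let $D_r\supset B_r$ be the component of $D$ minus the two pieces that contains $z$. By the Markov property and reversibility, given $\mathcal F_r$, the middle part $M_r=\gamma[\sigma_r,\tau_r]$ is a chordal SLE$_\kappa$ in $D_r$ between the two tips (see the appendix of [Z1]). As in Section 5, the tips are the endpoints of two radii. So Lemma 6 gives (H3).

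In particular, if $E_r\subset A_r$ is the event that $M_r$ meets $\partial D$, then
$$\mathbb P(E_r\mid\mathcal F_r)\le Cr^a\mathbf 1_{A_r}.\tag{9}$$

On $A_r$, the boundary of $D_r$ contains two open arcs of $\partial D$ lying between the two pieces. Call them the *gaps*. Their midpoints, for a fixed parametrization of $\partial D$, divide $\partial D$ into open arcs $I_r\ni x$ and $I_r'\ni y$. Put
$$S_r=\{\gamma(t)\in B_r:(I_r\cup\gamma[0,t))\cap(I_r'\cup\gamma(t,1])=\emptyset\}.$$
Then
$$S_r=X\cap B_r\qquad\text{on }A_r\setminus E_r.\tag{10}$$

The same midpoints divide the prime end boundary of $D_r$ into two arcs. One lies on $I_r\cup\gamma[0,\sigma_r]$, and the other lies on the disjoint set $I_r'\cup\gamma[\tau_r,1]$. Consequently $S_r$ is exactly the part in $B_r$ of the set in (R2) for the middle curve in $D_r$.

Let $g_r\le Cr^{-\alpha}$ be the corresponding number in (2). Then (2), (9) and (10) give (H2).

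For (H4), let $T=[0,\sigma_r]\cup[\tau_r,1]$ and
$$\widehat X_r=\{\gamma(t)\in D:\ t\in T,\ \ \gamma(T\cap[0,t))\cap\gamma(T\cap(t,1])=\emptyset\}.$$
Suppose that $M_r\subset\overline B_{r'}$, $M_{r'}\subset\overline B_\rho$ and $\gamma(t)\notin\overline B_\rho$. Then $t<\sigma_{r'}$ or $t>\tau_{r'}$. In the first case, $\gamma[0,t)$ avoids $\overline B_{r'}$ and hence avoids $M_r$. Deleting the middle part therefore does not affect whether $t$ is a cut time. The second case is symmetric. This proves (H4).

It remains to prove that $\mathbb P(A_r)\le Cr^\alpha$. We use a recursion in the style of Kesten's separation argument for percolation arms.

### Degenerate configurations rarely survive

On $A_r$, call the configuration *$h$-degenerate* if one of the four boundary arcs of $D_r$ between the tips and the midpoints has harmonic measure less than $h$ from $z$.

**Lemma 7.** *There is $h=h(\kappa)>0$ such that $\mathbb P(A_{r/2}\setminus E_r\mid\mathcal F_r)\le1/16$ on $h$-degenerate configurations.*

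**Proof.** On $A_{r/2}\setminus E_r$, the middle curve, run from either end, reaches $\overline B_{r/2}$ without touching the boundary arc attached to its other end. By reversibility, we may assume that the small arc joins the starting tip to a midpoint.

Map $D_r$ to $\mathbb H$, sending the tips to $0$ and $\infty$, and $z$ to a point $w$ with $|w|=1$. By symmetry, assume that the midpoint goes to $\xi>0$. Write $q=\operatorname{Im}w$. By the Schwarz lemma, the image of $\overline B_{r/2}$ lies in $\overline B(w,2q)\cap\{\operatorname{Im}\ge q/3\}$.

By (1), there is $q_0>0$ such that this set is hit with probability at most $1/16$ when $q\le q_0$.

Suppose instead that $q>q_0$. The harmonic measure of $[0,\xi]$ from $w$ is at least $q_0\min\{\xi,1\}/(4\pi)$. So $\xi\le4\pi h/q_0$ when $h$ is small. The curve must reach modulus $q_0/3$ before it hits $(\xi,\infty)$. Since $\kappa>4$, SLE$_\kappa$ almost surely hits $(1,\infty)$ in finite time. By scaling, the probability in question tends to $0$ as $h\to0$. ∎

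### The sharp upper bound

**Lemma 8.** *$\mathbb P(A_r)\le Cr^\alpha$, uniformly in $z\in K$.*

**Proof.** Put $p_r=r^{-\alpha}\mathbb P(A_r)$ and $m_r=\mathbb E[g_r;A_r]$. By (2), for every $\mathcal F_r$-measurable $A\subset A_r$,
$$\mathbb E[g_r;A]=\lim_{\varepsilon\to0}\varepsilon^{-\alpha}\,\mathbb P(A,\ \operatorname{dist}(z,S_r)<\varepsilon).\tag{11}$$

Let $N\subset A_{r/2}$ be the event that the gaps at scales $r$ and $r/2$ differ. It belongs to $\mathcal F_{r/2}$ and is contained in $E_r$. On $A_{r/2}\setminus N$, the attached arcs are the same at both scales, so $S_{r/2}\subset S_r$. Use (11) on this event, and use $g_{r/2}\le Cr^{-\alpha}$ and (9) on $N$. This gives
$$m_{r/2}\le m_r+Cr^ap_r.\tag{12}$$

Take $h$ from Lemma 7. On configurations that are not $h$-degenerate, $g_r\ge c(h)r^{-\alpha}$. These configurations therefore have probability at most $Cr^\alpha m_r$. By Lemma 7 and (9),
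$$\mathbb P(A_{r/2})\le Cr^\alpha m_r+\big(\tfrac1{16}+Cr^a\big)\mathbb P(A_r).$$
Since $2^\alpha<4$, for all small $r$ we get
$$p_{r/2}\le C_1m_r+\tfrac12p_r.\tag{13}$$

By (12) and (13), $Q_r=\max\{m_r,\ p_r/(2C_1)\}$ satisfies $Q_{r/2}\le(1+Cr^a)Q_r$. The product of these factors over dyadic scales converges. Hence $p_r$ is bounded along dyadic scales, and the monotonicity of $A_r$ gives the bound for all small $r$. ∎

Thus (H1)–(H4) hold, and Proposition 4 applies. Finally, $X$ contains the set $S$ of (R2) for any fixed $\xi_1,\xi_2$, so $G>0$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Work in $(\mathbb H,0,\infty)$ with the capacity parametrization. By scaling, $\mathbb P(\mu(B(0,r))>0)$ does not depend on $r$. So the event that $\mu$ charges every neighbourhood of $0$ has probability $\mathbb P(\mu\ne0)$, which is positive.

For each $t>0$, the set $\gamma[t,\infty)$ is at positive distance from $0$. Hence $X$ agrees near $0$ with the cut set of $\gamma[0,t]$. By Blumenthal's zero–one law, the event has probability one.

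By [CL, Theorem 1.8], a measure on the cut points is determined up to a deterministic constant by three properties: conformal covariance with exponent $3-3\kappa/8$, finite expectation on compact sets, and locality. The first holds for any Minkowski measure of this dimension. The second follows from Theorem 1(a) and (b).

For locality, $\mu|_U$ is a function of $X\cap U$ for every open $U$. This set is the support in $U$ of the measure of [CL]. So $\mu|_U$ is determined by the same local data as their measure. ∎

## 7. Proof of Theorem 3

By covariance, we may take $D=\mathbb D$. We use the following observation twice.

**(L)** *Suppose that finitely many curves, each joining boundary points of a simply connected domain, visit an interior point $w$ a finite, positive number of times. Put independent nested CLEs in the complementary components. Then almost surely no loop passes through $w$.*

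Indeed, removing $w$ splits the union of the curves and the boundary into finitely many components. So $w$ corresponds to finitely many prime ends of each of the countably many complementary domains. A CLE almost surely misses any given prime end.

*Step 1: existence for the systems in (R4).* Let $\widetilde\Gamma$ be one of these two systems. Fix rational discs $U\Subset V\Subset D$ and indices $i\ne j$. Condition on the revealed part, on the pairing, and on all strands except $\eta_i$ and $\eta_j$.

Let $\Omega^i$ and $\Omega^j$ be the components of $V^*\setminus\bigcup_{k\ne i,j}\eta_k$ in whose closures these two strands run. They are determined by the conditioning, through the endpoints of the strands. On the event $\{\Omega^i=\Omega^j\}$, the resampling property in (R4) says that $(\eta_i,\eta_j)$ is a 2-SLE in this domain. By Theorem 1 and covariance, $\eta_i\cap\eta_j$ then has a Minkowski measure there, with positive conditional intensity. Almost surely, this measure exists for all of the countably many choices of $(U,V,i,j)$.

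Now let $w$ be visited exactly twice by $\widetilde\Gamma$, along arcs $\omega$ and $\omega'$. Choose rational discs with $w\in U\Subset V$, such that $\overline V$ contains no endpoint of these arcs. The two visits then lie on distinct strands $\eta_i\subset\omega$ and $\eta_j\subset\omega'$.

No other strand contains $w$, so $w$ lies in a component of their complement. Since $w$ is in the closures of both $\Omega^i$ and $\Omega^j$, we get $w\in\Omega^i=\Omega^j$. By compactness, $\omega\cap\omega'$ agrees with $\eta_i\cap\eta_j$ near $w$. It therefore has a Minkowski measure near $w$. This proves the first assertion for CLE.

*Step 2: existence for a single SLE.* Add independent nested CLEs to $\gamma$ to form $\widetilde\Gamma$. By Fubini's theorem, for almost every $\gamma$, the conclusion of Step 1 holds for almost every choice of the loops.

Fix such a $\gamma$ and any $w\in\mathcal P$. By (L), there is a choice of loops that misses $w$ and for which the conclusion of Step 1 holds. The assertion at $w$ involves only $\gamma$. It therefore holds for every $w\in\mathcal P$.

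*Step 3: gluing.* We can cover $\mathcal P$ by countably many sets $X_n=\omega_n\cap\omega_n'\cap O_n$ with the following properties. The arcs have disjoint rational parameter intervals, $O_n$ is a rational disc containing none of their endpoints, and $X_n$ has a Minkowski measure $\mu_n$ in $O_n$.

If $w\in\mathcal P\cap X_n\cap X_m$, then $X_n$ and $X_m$ agree near $w$, because $w$ is visited only twice. Hence $\mu_n=\mu_m$ on $\mathcal P\cap X_n\cap X_m$. The restrictions $\mu_n|_{\mathcal P}$ thus define a single $\sigma$-finite measure on $\mathcal P$, which does not depend on the cover. It inherits locality and conformal covariance from the $\mu_n$.

*Step 4: the measure is nonzero.* First consider SLE. It has double points. By (L) and Step 1, for some $(U,V,i,j)$ there is positive probability that $\eta_i$ and $\eta_j$ both belong to $\gamma$ and that $\Omega^i=\Omega^j$. This event is determined by the conditioning in Step 1. On it, the Minkowski measure of $\eta_i\cap\eta_j$ has positive conditional intensity. That measure is carried by $\mathcal P$, since $\gamma$ has no triple points. So the glued measure is nonzero with positive probability.

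In $\mathbb H$, the event that the double points of $\gamma[0,t]$ have positive mass increases with $t$. By scaling, its probability does not depend on $t$. By Blumenthal's law, this probability is one.

Now consider CLE. For some $(U,V)$, there is at least one strand with positive probability. Given the rest of the exploration and the other strands, $\eta_1$ is a chordal SLE in its own domain, so its double point measure there is nonzero. By (L) and Fubini's theorem, this measure is carried by $\mathcal P$, and it is a restriction of the measure from Step 3. So the CLE measure is nonzero with positive probability.

A nested CLE contains infinitely many conditionally independent conformal copies of itself inside its outermost loops. Hence the measure is almost surely nonzero. ∎

## References

- [AMY] V. Ambrosio, J. Miller, Y. Yuan, *Multiple SLE$_\kappa$ from CLE$_\kappa$*, arXiv:2503.08958.
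- [Ch] S. Chatterjee, *Stein's method for concentration inequalities*, Probab. Theory Related Fields 138 (2007).
- [CL] G. Cai, X. Li, *On natural measures of SLE- and CLE-related random fractals*, Ann. Inst. H. Poincaré Probab. Statist. 60 (2024), 2297–2327. Numbering follows arXiv:2205.01584.
- [HLLS] N. Holden, G. Lawler, X. Li, X. Sun, *Minkowski content of Brownian cut points*, arXiv:1803.10613.
- [HLS] N. Holden, X. Li, X. Sun, *Natural parametrization of percolation interface and pivotal points*, Ann. Inst. H. Poincaré Probab. Statist. 58 (2022).
- [KMS] K. Kavvadias, J. Miller, L. Schoug, *Conformal removability of non-simple Schramm–Loewner evolutions*, arXiv:2302.10857.
- [LR] G. Lawler, M. Rezaei, *Minkowski content and natural parameterization for the Schramm–Loewner evolution*, Ann. Probab. 43 (2015), 1082–1120.
- [MS] J. Miller, S. Sheffield, *Imaginary geometry III: reversibility of SLE$_\kappa$ for $\kappa\in(4,8)$*, Ann. of Math. 184 (2016), 455–486.
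- [MSc] J. Miller, L. Schoug, *Existence and uniqueness of the conformally covariant volume measure on conformal loop ensembles*, Ann. Inst. H. Poincaré Probab. Statist. 60 (2024), 2267–2296.
- [MW] J. Miller, H. Wu, *Intersections of SLE paths: the double and cut point dimension of SLE*, Probab. Theory Related Fields 167 (2017).
- [MY] J. Miller, Y. Yuan, *Minkowski content construction of the CLE gasket measure*, arXiv:2604.13845.
- [RZ] M. Rezaei, D. Zhan, *Higher moments of the natural parameterization for SLE curves*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017).
- [Z1] D. Zhan, *Green's function for cut points of chordal SLE attached with boundary arcs*, arXiv:2004.02242.
- [Z2] D. Zhan, *Two-curve Green's function for 2-SLE: the interior case*, arXiv:1806.09663.
- [Z3] D. Zhan, *Boundary Green's functions and Minkowski content measure of multi-force-point SLE$_\kappa(\underline\rho)$*, arXiv preprint (2021).
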